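\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spr}{spr}

\begin{document}

\title{Traces and spectral radii of positive words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the trace of a product of generic $4\times4$ matrices determines the product up to cyclic permutation. Consequently a positive word in a free group is determined up to conjugacy by its traces in $\SL_d(\Co)$ for any $d\ge4$, and almost every tuple of real matrices of size $d\geq 4$ has at most one spectrum maximizing product. In dimension three we obtain the result on traces for every positive word whose primitive root is not scalar along a hypersurface of two-dimensional representations. The remaining words in dimension three are left open.
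\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper we study whether the trace of a product of matrices of a fixed size remembers the cyclic order of the factors, however long the product is. We show that it does for matrices of size at least four, give a partial answer for size three, and apply the first result to the joint spectral radius.

Let $F$ be the free group on a finite set $X$. Two elements $u,v\in F$ are \emph{$\SL_d$-equivalent} if $\tr\rho(u)=\tr\rho(v)$ for every homomorphism $\rho:F\to\SL_d(\Co)$. Horowitz~\cite{Hor} found arbitrarily large families of pairwise non-conjugate, $\SL_2$-equivalent elements; see~\cite{And} for a survey. Such pairs occur already among \emph{positive} words, that is, nonempty words without inverse letters: $a^2bab^2$ and its reversal are an example.

No such pair is known for $d\ge3$. Lawton, Louder and McReynolds~\cite{LLM} conjectured that non-conjugate $\SL_d$-equivalent pairs exist for every $d$, and that whenever they exist there is also a pair of positive words. They searched for short positive pairs in dimension three by computer and found none. The question is raised again in~\cite[Problem~10.9]{Kap}. One difficulty is that trace functions satisfy linear relations in every dimension (see for example~\cite{DK}), so they cannot be distinguished by proving linear independence.

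Our first result rules out positive pairs in all dimensions from four on.

\begin{thmx}\label{thmx:four}
Let $d\ge4$, let $u\in F$ be a positive word, and let $v\in F$ be arbitrary. If $u$ and $v$ are $\SL_d$-equivalent, then they are conjugate.
\end{thmx}

In particular the two conjectures above cannot both hold for any $d\geq4$. Since automorphisms of $F$ preserve $\SL_d$-equivalence, the theorem also applies to every $u$ that is positive in some basis of $F$.

The same question arises for the joint spectral radius. For a tuple $A=(A_x)_{x\in X}$ of real $d\times d$ matrices and a positive word $u$ of length $|u|$, write $u(A)$ for the corresponding product and $\spr u(A)$ for its spectral radius. A positive word is \emph{primitive} if it is not a proper power. A \emph{spectrum maximizing product} is a primitive word, considered up to cyclic permutation, that maximizes $(\spr u(A))^{1/|u|}$. Maesumi~\cite{Mae} conjectured that for almost every tuple such a product exists and is unique. Bochi and Laskawiec~\cite{BL} used words with identical traces to disprove uniqueness for $d=2$, which left the question open in higher dimensions. We prove the uniqueness statement for all $d\geq4$.

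\begin{thmx}\label{thmx:smp}
Let $d\ge4$. For all $A\in M_d(\R)^X$ outside a countable union of proper algebraic subsets, non-conjugate primitive words have distinct values of $(\spr u(A))^{1/|u|}$. In particular, the tuples with more than one spectrum maximizing product form a meagre set of Lebesgue measure zero.
\end{thmx}

In dimension three we fall short of a complete answer. Call a primitive word $w$ \emph{collapsing} if there is an algebraic hypersurface in $\GL_2(\Co)^X$ at every point $A$ of which $w(A)$ is a scalar matrix. Every positive word is a power of a unique primitive word, its \emph{primitive root}.

\begin{thmx}\label{thmx:three}
Let $u\in F$ be a positive word whose primitive root is not collapsing, and let $v\in F$ be arbitrary. If $u$ and $v$ are $\SL_3$-equivalent, then they are conjugate.
\end{thmx}

Collapsing words exist (Example~\ref{ex:collapse}), and we do not know whether the hypothesis can be removed.

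The proofs rest on the reconstruction of a cyclic word from its correlations, which count the occurrences of a few letters at prescribed distances. This problem was studied with Fourier analysis and Galois theory by Gr\"unbaum and Moore~\cite{GM}, Radcliffe and Scott~\cite{RS}, and Pebody~\cite{Peb04,Peb07}. By their work, correlations of order six determine any rational-valued function on a finite cyclic group up to translation, order four suffices when the group has odd order, and order three does not suffice in general. We follow their method of comparing Fourier phases. We need order four for words of every length over every alphabet, and we give a full proof, in which the primes $2$ and $3$ require separate arguments.

Section~\ref{sec:prelim} fixes notation and extracts correlations from traces. In Section~\ref{sec:phases} we establish the conjugacy criterion, Proposition~\ref{prop:coherent}, on which all three theorems depend. The theorems are proved in Section~\ref{sec:proofs}, which ends with an example showing where the argument in dimension three stops.

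\section{Preliminaries and correlations of words}\label{sec:prelim}

\subsection{Notation and terminology}\label{subsec:notation}

Let $u=u_1\cdots u_n$ be a positive word, with indices read modulo $n$. Its \emph{rotation by $s$} is the word whose $i$-th letter is $u_{i-s}$. Two positive words are conjugate in $F$ exactly when one is a rotation of the other. For positive words $u,v$ we write $u\sim_d v$ if $\tr u(A)=\tr v(A)$ for all $A\in M_d(\Co)^X$. Padding matrices with zeros shows that $u\sim_d v$ implies $u\sim_k v$ for $k\le d$. The case $k=1$ says that each letter occurs equally often in $u$ and in $v$.

Let $\mu_n$ be the group of complex $n$-th roots of unity. For $f:\Z/n\Z\to\Co$ and $\zeta\in\mu_n$ put $\hat f(\zeta):=\sum_i f(i)\zeta^i$. The \emph{spectrum} of $f$ is the support of $\hat f$. The spectrum of a pointwise product of two functions is contained in the product of their spectra.

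The \emph{indicator} of a letter $x$ in $u$ is the function equal to $1$ at the positions $i$ with $u_i=x$, and to $0$ elsewhere. We collect the transforms of the indicators in the vector
\[
\hat u(\zeta):=\sum_{i=1}^n\zeta^i e_{u_i}\in\Co^X,
\]
where $(e_x)_{x\in X}$ is the standard basis, and we set $\Sigma(u):=\{\zeta\in\mu_n:\hat u(\zeta)\ne0\}$. Note that $1\in\Sigma(u)$. Rotation by $s$ multiplies $\hat u(\zeta)$ by $\zeta^s$. Hence $\Sigma(u)$ generates $\mu_m$, where $m$ is the length of the primitive root of $u$.

For $a$ coprime to $n$, let $\sigma_a$ be the automorphism of $\Q(\mu_n)$ that raises each element of $\mu_n$ to the power $a$. Then $\sigma_a\hat u(\zeta)=\hat u(\zeta^a)$. Thus membership of $\zeta$ in $\Sigma(u)$ depends only on the order of $\zeta$.

\subsection{Reduction to positive words}

\begin{lemma}\label{lem:positive}
Let $d\ge3$, and suppose that $v\in F$ is $\SL_d$-equivalent to a positive word $u$. Then $v$ is conjugate to a positive word $v'$ with $u\sim_d v'$.
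\end{lemma}

\begin{proof}
We may assume that $v$ is cyclically reduced. Let $\bar u,\bar v\in\Z^X$ be the vectors of exponent sums, and let $\chi_1,\dots,\chi_d$ be the coordinate characters of the diagonal torus $T<\SL_d(\Co)$. On $T^X$ the trace of $u$ is the sum of the characters $\chi_j\otimes\bar u$, and similarly for $v$. By linear independence of characters, $\chi_1\otimes\bar u=\chi_j\otimes\bar v$ for some $j$. We have $\bar u\ne0$, and no two of the $\chi_j$ are proportional because $d\ge3$. Therefore $j=1$ and $\bar u=\bar v$.

Next choose distinct lines $L_y\subset\Co^2$ for $y\in X\cup X^{-1}$, and let $P_y$ be the projection onto $L_y$ with kernel $L_{y^{-1}}$. For $t\neq0$, the rule $\rho_t(y)=tP_y+t^{-1}P_{y^{-1}}$ defines a representation in $\SL_2(\Co)$. Write $P_y=a_yb_y$ with $a_y$ a column and $b_y$ a row. Then $b_ya_{y'}\ne0$ unless $y'=y^{-1}$. For a cyclically reduced word $y_1\cdots y_l$, the trace under $\rho_t$ is therefore a Laurent polynomial of degree $l$, with leading coefficient $\prod_{i\in\Z/l\Z}b_{y_i}a_{y_{i+1}}$. Applying the hypothesis to $\rho_t\oplus I_{d-2}$ gives $|u|=|v|$.

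The exponent sums of $v$ thus add up to its length, so $v$ is positive. The polynomials $\tr u(A)$ and $\tr v(A)$ are homogeneous of the same degree in each $A_x$, and agree on $\SL_d(\Co)^X$. Hence they agree on $\GL_d(\Co)^X$, and by density everywhere.
\end{proof}

\subsection{Correlations and phases}

For letters $y_1,\dots,y_k$ and offsets $j_1,\dots,j_k\in\Z/n\Z$, the number
\[
\big|\{i\in\Z/n\Z:\ u_{i+j_l}=y_l\text{ for }1\le l\le k\}\big|
\]
is called a \emph{correlation of order $k$} of the word $u=u_1\cdots u_n$.

\begin{lemma}\label{lem:correlations}
If $u\sim_d v$, then $u$ and $v$ have the same correlations of every order $k\le d$.
\end{lemma}

\begin{proof}
The case $k=1$ was noted above. If two offsets coincide, the correlation is either zero for all words or a correlation of lower order. After translating and reordering the offsets, we may therefore assume that $k\geq2$ and
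\[
0=j_1<\dots<j_k<j_{k+1}:=n.
\]
Index rows and columns by $\Z/k\Z$, write $E_{l,l'}$ for the matrix units, and put
\[
A_x:=\diag(z_1,\dots,z_k)+\sum_{l:\,y_l=x}\varepsilon_lE_{l-1,l}.
\]
Then $\tr u(A)$ is a sum over closed walks of length $n$ on $\Z/k\Z$. At step $i$ a walk may stay at a vertex $l$, with weight $z_l$. If $u_i=y_l$ it may instead move from $l-1$ to $l$, with weight $\varepsilon_l$. The walks of total weight $\prod_l\varepsilon_lz_l^{\,j_{l+1}-j_l-1}$ are those that move exactly at the steps $i+j_1,\dots,i+j_k$ for some $i$, entering vertex $l$ at step $i+j_l$. So the coefficient of this monomial in $\tr u(A)$ is the given correlation.
\end{proof}

\begin{definition}\label{def:phase}
Two positive words $u,v$ of length $n$ are \emph{homometric} if $\Sigma(u)=\Sigma(v)=:\Sigma$ and there is a function $c$ from $\Sigma$ to the unit circle with $\hat v(\zeta)=c(\zeta)\hat u(\zeta)$ for all $\zeta\in\Sigma$. We call $c$ their \emph{phase}. The phase is \emph{coherent} if, for $\zeta,\xi\in\Sigma$, the number $c(\zeta)c(\xi)$ depends only on $\zeta\xi$.
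\end{definition}

A phase takes its values in $\Q(\mu_n)$ and satisfies
\begin{equation}\label{eq:galois}
c(1)=1,\qquad c(\zeta^{-1})=c(\zeta)^{-1},\qquad c(\zeta^a)=\sigma_a(c(\zeta))
\end{equation}
for all $\zeta\in\Sigma$ and all $a$ coprime to $n$.

\begin{lemma}\label{lem:phase}
Let $u,v$ be positive words of length $n$. If they have the same correlations of order $2$, then they are homometric. If they also have the same correlations of order $4$, then their phase is coherent.
\end{lemma}

\begin{proof}
For functions $f_1,\dots,f_k$ on $\Z/n\Z$ and $\zeta_1,\dots,\zeta_k\in\mu_n$ with $\zeta_1\cdots\zeta_k=1$, we have
\[
\prod_{l=1}^k\hat f_l(\zeta_l)=\sum_{j_2,\dots,j_k}\zeta_2^{j_2}\cdots\zeta_k^{j_k}\sum_i f_1(i)f_2(i+j_2)\cdots f_k(i+j_k).
\]
So the correlations of order $k$ determine $\hat u(\zeta_1)\otimes\dots\otimes\hat u(\zeta_k)$. For $k=2$ this is $\hat u(\zeta)\otimes\overline{\hat u(\zeta)}$, which determines $\hat u(\zeta)$ up to a scalar of modulus one. If $\zeta\xi=\zeta'\xi'$ with all four roots in $\Sigma$, then the case $k=4$, applied to $\zeta,\xi,\zeta'^{-1},\xi'^{-1}$, gives $c(\zeta)c(\xi)=c(\zeta')c(\xi')$.
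\end{proof}

\section{Words with coherent phase}\label{sec:phases}

This section is devoted to the following criterion.

\begin{proposition}\label{prop:coherent}
Homometric words with coherent phase are conjugate.
\end{proposition}

If $\Sigma$ generates $\mu_m$, then both words have primitive roots of length $m$, and these roots are homometric with the same phase. So it suffices to work under the following assumption, which is in force throughout the section.

\medskip

\textbf{Hypothesis H}: The words $u$ and $v$ have length $n$ and are homometric with coherent phase $c$, and $\Sigma=\Sigma(u)$ generates $\mu_n$.

\medskip

Put $\Sigma^2:=\{\zeta\xi:\zeta,\xi\in\Sigma\}$ and define $\kappa$ on $\Sigma^2$ by $\kappa(\zeta\xi):=c(\zeta)c(\xi)$. By~\eqref{eq:galois},
\begin{equation}\label{eq:kappa}
\kappa(\zeta/\xi)=c(\zeta)/c(\xi)\qquad\text{for all }\zeta,\xi\in\Sigma.
\end{equation}
Rotating $v$ by $s$ preserves Hypothesis~H, and multiplies $c(\zeta)$ by $\zeta^s$ and $\kappa(\theta)$ by $\theta^s$. We shall rotate $v$ three times and then show that $v=u$.

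For a prime $p$, let $P_p$ be the Sylow $p$-subgroup of $\mu_n$, and let $\zeta_p$ be the component in $P_p$ of $\zeta\in\mu_n$. If $\zeta\in\Sigma$, then replacing $\zeta_p$ by any root of the same order gives another element of $\Sigma$. For $p\mid n$, let $H_p$ be $P_p$ if $p\ge5$, and the subgroup of index $p$ in $P_p$ if $p\in\{2,3\}$.

\subsection{Reduction to signs}

\begin{lemma}\label{lem:characters}
For every prime $p\mid n$ we have $H_p\subseteq\Sigma^2$. After a rotation of $v$,
\begin{equation}\label{eq:normal}
\kappa(\theta)=1\qquad\text{for all }p\mid n\text{ and all }\theta\in H_p.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta,\theta'\in H_p$. There is an $\eta\in P_p$ such that each of $\eta$, $\eta\theta$ and $\eta\theta\theta'$ generates $P_p$. Indeed, for $p\le3$ any generator will do, and for $p\ge5$ the image of $\eta$ in the quotient of $P_p$ of order $p$ has to avoid at most three values.

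As $\Sigma$ generates $\mu_n$, it contains a root $\zeta$ for which $\zeta_p$ generates $P_p$, and we may take $\zeta_p=\eta$. Then $\zeta,\zeta\theta,\zeta\theta\theta'\in\Sigma$. Hence $\theta,\theta',\theta\theta'\in\Sigma^2$, and \eqref{eq:kappa} gives $\kappa(\theta\theta')=\kappa(\theta)\kappa(\theta')$. So on the cyclic group $H_p$ we have $\kappa(\theta)=\theta^{s_p}$ for some integer $s_p$. By the Chinese remainder theorem one integer $s$ serves for all $p$, and we rotate by $-s$.
\end{proof}

The next step uses the fact that indicators take only the values $0$ and $1$.

\begin{lemma}\label{lem:signs}
After a rotation of $v$, condition~\eqref{eq:normal} holds and $c(\zeta)=\pm1$ for all $\zeta\in\Sigma$.
\end{lemma}

\begin{proof}
Assume~\eqref{eq:normal}. By~\eqref{eq:kappa}, two elements of $\Sigma$ whose quotient lies in some $H_p$ have the same phase. Let $\zeta\in\Sigma$ and let $a$ be coprime to $n$. We can pass from $\zeta$ to $\zeta^a$ within $\Sigma$ by changing one component at a time. The quotient at the prime $p$ is $\zeta_p^{a-1}$, which lies in $H_p$ unless $p=3$, the root $\zeta_3$ generates $P_3$, and $a\equiv2\pmod3$. Apart from this case, \eqref{eq:galois} shows that $\sigma_a$ fixes $c(\zeta)$. If $3\nmid n$, then every $c(\zeta)$ is rational of modulus one, and we are done.

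Suppose that $3\mid n$. Let $\omega$ be a primitive cube root of unity and put
\[
\Sigma_j:=\{\zeta\in\Sigma:\zeta^{n/3}=\omega^j\}\qquad(j=0,1,2).
\]
Then $1\in\Sigma_0$, the set $\Sigma_2$ consists of the inverses of the elements of $\Sigma_1$, and $\Sigma_1\ne\emptyset$. By the previous paragraph, $c$ takes the values $\pm1$ on $\Sigma_0$, and values in $\Q(\omega)$ on $\Sigma_1$.

Choose $a$ congruent to $-1$ modulo $|P_3|$ and to $1$ modulo $n/|P_3|$. Then $\sigma_a$ acts on $\Q(\omega)$ as complex conjugation, so for $\zeta\in\Sigma_1$,
\[
c(\zeta)^2=c(\zeta)/c(\zeta^a)=\kappa(\zeta_3^{\,2}).
\]
If also $\xi\in\Sigma_1$, then $\xi_3/\zeta_3\in H_3$, so replacing $\xi_3$ by $\zeta_3$ does not change $c(\xi)$. Hence $c(\xi)^2=c(\zeta)^2$. Thus there is a number $\delta$ such that $c$ takes the values $\pm\delta$ on $\Sigma_1$ and $\pm\delta^{-1}$ on $\Sigma_2$.

Let $f$ be the indicator of a letter in $u$, chosen so that its spectrum meets $\Sigma_1$. Put
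\[
g(i):=\sum_{l=0}^2\omega^lf(i+ln/3),\qquad h(i):=\sum_{l=0}^2f(i+ln/3).
\]
Then $\hat g=3\hat f$ on $\Sigma_1$ and $\hat g=0$ elsewhere; in particular $g\ne0$. The spectrum of $\bar g$ lies in $\Sigma_2$, and that of $3-2h$ lies in $\Sigma_0$. Moreover,
\begin{equation}\label{eq:boolean}
g^2=(3-2h)\,\bar g.
\end{equation}
Indeed, $g(i)=0$ if $h(i)\in\{0,3\}$, while $g(i)$ is a cube root of unity if $h(i)=1$, and the negative of one if $h(i)=2$.

By~\eqref{eq:boolean}, any element of the spectrum of the nonzero function $g^2$ lies in both $\Sigma_1\Sigma_1$ and $\Sigma_0\Sigma_2$. Coherence gives $\delta^2=\pm\delta^{-1}$, and so $\delta=\pm\omega^k$ for some $k$. Rotating $v$ by $-kn/3$ multiplies $c$ by $\omega^{-kj}$ on $\Sigma_j$, which makes all phases $\pm1$. This rotation preserves~\eqref{eq:normal}, since the order of each $H_p$ divides $n/3$.
\end{proof}

\subsection{Removing the signs}

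\begin{proof}[Proof of Proposition~\ref{prop:coherent}]
Rotate $v$ as in Lemma~\ref{lem:signs}. The values of $c$ and $\kappa$ are now $\pm1$, so by~\eqref{eq:galois} they depend only on the order of the argument. Suppose that $n$ is even and that the generators of $P_2$ lie in $\Sigma^2$ and have $\kappa=-1$. In that case rotate $v$ by $n/2$. This changes the sign of $\kappa$ on those generators, and preserves the conclusions of Lemma~\ref{lem:signs}. So for every $n$, even or odd, we may assume that
\begin{equation}\label{eq:two}
\kappa(\theta)=1\qquad\text{for all }\theta\in\Sigma^2\cap P_2.
\end{equation}

Suppose that $u\ne v$, and let $f\ne f'$ be the indicators of some letter in $u$ and in $v$. Then $c=-1$ on the spectrum of $f-f'$, and $c=1$ on the spectrum of $f+f'$.

Let $m$ be the largest odd divisor of $n$. For $e\mid m$, let $r_e(l)\in\Z$ be the sum of the $l$-th powers of the primitive $e$-th roots of unity. Define an operator $\Pi_e$ on functions $\varphi:\Z/n\Z\to\Co$ by
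\[
(\Pi_e\varphi)(i):=\sum_{l=0}^{m-1}r_e(l)\,\varphi(i-ln/m).
\]
This operator preserves integer-valued functions. It multiplies $\hat\varphi(\zeta)$ by $m$ if the component of $\zeta$ in $\mu_m$ has order $e$, and by $0$ otherwise. In particular $\sum_{e\mid m}\Pi_e$ is multiplication by $m$.

The function $f-f'$ takes the value $1$ or $-1$ somewhere. Since $m$ is odd, $\Pi_e(f-f')$ takes an odd value for some $e$. So does $\Pi_e(f+f')$, which differs from it by $2\Pi_ef'$. Both functions are therefore nonzero. Hence there are $\zeta,\xi\in\Sigma$ with $c(\zeta)=-1$ and $c(\xi)=1$, whose components in $\mu_m$ both have order $e$. Replacing $\xi$ by a root of the same order, we may assume that these components are equal. Then $\zeta/\xi\in\Sigma^2\cap P_2$ and $\kappa(\zeta/\xi)=-1$, contradicting~\eqref{eq:two}.
\end{proof}

Combining the proposition with Lemma~\ref{lem:phase} gives the following.

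\begin{corollary}\label{cor:deck}
Two positive words of the same length with the same correlations of all orders $k\le4$ are conjugate.
\end{corollary}

\section{Traces and spectral radii}\label{sec:proofs}

We first treat dimensions four and higher, in Sections~\ref{subsec:four} and~\ref{subsec:smp}. In Section~\ref{subsec:three} we derive coherence from $3\times3$ matrices.

\subsection{Traces in dimension at least four}\label{subsec:four}

\noindent{\bf Theorem~\ref{thmx:four}.}
\textit{Let $d\ge4$, let $u\in F$ be a positive word, and let $v\in F$ be arbitrary. If $u$ and $v$ are $\SL_d$-equivalent, then they are conjugate.}

\begin{proof}
By Lemma~\ref{lem:positive} we may assume that $v$ is positive and $u\sim_dv$. By Lemma~\ref{lem:correlations} the two words have the same correlations of all orders $k\le4$, and Corollary~\ref{cor:deck} applies.
\end{proof}

\subsection{Spectrum maximizing products}\label{subsec:smp}

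\noindent{\bf Theorem~\ref{thmx:smp}.}
\textit{Let $d\ge4$. For all $A\in M_d(\R)^X$ outside a countable union of proper algebraic subsets, non-conjugate primitive words have distinct values of $(\spr u(A))^{1/|u|}$. In particular, the tuples with more than one spectrum maximizing product form a meagre set of Lebesgue measure zero.}

\begin{proof}
Fix non-conjugate primitive words $u_0,v_0$, and put $u:=u_0^{|v_0|}$ and $v:=v_0^{|u_0|}$. These words have the same length $n$. They are not conjugate, since conjugate words have conjugate primitive roots. Let $R(A)$ be the resultant of the characteristic polynomials of $u(A)\otimes u(A)$ and $v(A)\otimes v(A)$. For a real matrix $M$, the number $(\spr M)^2$ is an eigenvalue of $M\otimes M$. So $R(A)=0$ whenever $A$ is real and $\spr u(A)=\spr v(A)$. As there are countably many pairs $u_0,v_0$, it is enough to show that the polynomial $R$ is nonzero.

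Suppose that $R=0$. Let $\Omega\subset M_d(\Co)^X$ be the set of tuples in which all $A_x$ equal the same matrix $\diag(z_1,\dots,z_d)$, with $z_1^n,\dots,z_d^n$ distinct and nonzero. This set is connected, being the complement of a hypersurface in $\Co^d$. On a connected neighbourhood $U$ of $\Omega$, the eigenvalues of $u(A)$ and of $v(A)$ are holomorphic functions $\lambda_1,\dots,\lambda_d$ and $\nu_1,\dots,\nu_d$, labelled so that $\lambda_i=\nu_i=z_i^n$ on $\Omega$.

Since $R$ is the product of the functions $\lambda_i\lambda_j-\nu_k\nu_l$, one of these vanishes identically on $U$. Restricting to $\Omega$ shows that $\{i,j\}=\{k,l\}$ as multisets. Conjugating $A$ by permutation matrices, we find that near $\Omega$ either $\lambda_i^2=\nu_i^2$ for all $i$, or $\lambda_i\lambda_j=\nu_i\nu_j$ for all $i\ne j$. The second alternative implies the first, because
\[
\lambda_i^2=\frac{(\lambda_i\lambda_j)(\lambda_i\lambda_k)}{\lambda_j\lambda_k}
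\]
for distinct $i,j,k$. As $\lambda_i=\nu_i\ne0$ on $\Omega$, it follows that $\lambda_i=\nu_i$ near $\Omega$. Thus $\tr u(A)=\tr v(A)$ on a nonempty open set, and hence everywhere. This contradicts Theorem~\ref{thmx:four}.
\end{proof}

\subsection{Traces in dimension three}\label{subsec:three}

For $d=3$, Lemma~\ref{lem:correlations} supplies only correlations of order at most three. To obtain coherence, we use two dimensions to build Jordan blocks that depend only on a root of unity $\theta$. The third dimension then runs through the factorizations $\theta=\zeta\xi$.

\begin{lemma}\label{lem:jordan}
Let $u$ be a positive word whose primitive root $w$ is not collapsing, and let $\theta\in\mu_{|w|}$. Let $B^\theta\in\GL_2(\Co)^X$ be the tuple all of whose entries are $\diag(1,\theta)$. Then $B^\theta$ is a limit of tuples $B$ for which $u(B)=\lambda I+N$ with $\lambda\neq0$ and $N$ nonzero and nilpotent.
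\end{lemma}

\begin{proof}
The polynomial $(\tr w(B))^2-4\det w(B)$ is nonzero, as one sees on diagonal matrices. It vanishes at $B^\theta$, since $w(B^\theta)=I$. Let $Z$ be an irreducible component through $B^\theta$ of its zero set in $\GL_2(\Co)^X$. Then $Z$ is a hypersurface, so the Zariski open subset of $Z$ on which $w(B)$ is not scalar is nonempty. This subset is therefore dense in $Z$ in the Euclidean topology. At each of its points $w(B)$ is conjugate to an invertible Jordan block of size two, and hence so is its power $u(B)$.
\end{proof}

\medskip

\noindent{\bf Theorem~\ref{thmx:three}.}
\textit{Let $u\in F$ be a positive word whose primitive root is not collapsing, and let $v\in F$ be arbitrary. If $u$ and $v$ are $\SL_3$-equivalent, then they are conjugate.}

\begin{proof}
By Lemma~\ref{lem:positive} we may assume that $v$ is positive and $u\sim_3v$. Let $n$ be the common length. By Lemmas~\ref{lem:correlations} and~\ref{lem:phase} the words are homometric. Write $\Sigma=\Sigma(u)$ and let $c$ be the phase. By Proposition~\ref{prop:coherent} it suffices to prove that $c$ is coherent.

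For any tuple $A$ of $3\times3$ matrices, $u(A)$ and $v(A)$ have the same characteristic polynomial. Indeed, their traces agree by hypothesis, and their determinants agree because the letter counts do. The traces of their exterior squares agree by the hypothesis applied to the $3\times3$ matrices $\Lambda^2A_x$. The characteristic polynomials also agree for tuples of $2\times2$ matrices.

Fix a product $\theta$ of two elements of $\Sigma$. It lies in the group generated by $\Sigma$, so Lemma~\ref{lem:jordan} applies to $\theta$. For a tuple $B$ as in that lemma we have
\[
u(B)=\lambda I+N,\qquad v(B)=\lambda I+N',
\]
where $N$ and $N'$ are nilpotent and $N\ne0$. Choose $z$ with $z^n=\lambda$. For each letter $x$ choose a column $\alpha_x$ and a row $\beta_x$ of length two, and put
\[
A_x:=\begin{pmatrix}B_x&\varepsilon\alpha_x\\ \varepsilon\beta_x&z\end{pmatrix}.
\]
Multiplying out gives
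\[
u(A)-\lambda I=\begin{pmatrix}N+O(\varepsilon^2)&\varepsilon p+O(\varepsilon^3)\\ \varepsilon q+O(\varepsilon^3)&O(\varepsilon^2)\end{pmatrix},
\]
where
\[
p=\sum_{i=1}^nz^{n-i}B_{u_1}\cdots B_{u_{i-1}}\alpha_{u_i},\qquad
q=\sum_{i=1}^nz^{i-1}\beta_{u_i}B_{u_{i+1}}\cdots B_{u_n}.
\]
Since $\det N=0$ and the adjugate of $N$ is $-N$, we obtain
\[
\det(u(A)-\lambda I)=\varepsilon^2\,qNp+O(\varepsilon^4).
\]
Defining $p'$ and $q'$ in the same way from $v$, we conclude that
\begin{equation}\label{eq:qNp}
qNp=q'N'p'.
\end{equation}

Now let $B$ run through a sequence tending to $B^\theta$, so that $\lambda\to1$. Divide both $N$ and $N'$ by $\|N\|+\|N'\|$, and pass to a subsequence along which they converge, to $L$ and $L'$ respectively. These limits are nilpotent and not both zero. They do not depend on $z$, $\alpha_x$ or $\beta_x$.

Given any $\eta\in\mu_n$, we can choose the roots $z$ so that $z\to\eta$. Put $d_1=1$ and $d_2=\theta$. The coordinates of $p$ and $q$ then have the limits
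\[
p_k\to d_k^{-1}\sum_{i=1}^n(d_k/\eta)^i(\alpha_{u_i})_k,\qquad
q_j\to\eta^{-1}\sum_{i=1}^n(\eta/d_j)^i(\beta_{u_i})_j.
\]
As the $\alpha_x$ and $\beta_x$ are arbitrary, the limit of~\eqref{eq:qNp} gives
\begin{equation}\label{eq:limit}
L_{jk}\,\hat u(\eta/d_j)\otimes\hat u(d_k/\eta)=L'_{jk}\,\hat v(\eta/d_j)\otimes\hat v(d_k/\eta)
\end{equation}
for all $j,k\in\{1,2\}$ and all $\eta\in\mu_n$.

A nonzero nilpotent matrix is not diagonal, so there are $j\ne k$ with $(L_{jk},L'_{jk})\ne(0,0)$. Here $d_k/d_j$ is $\theta$ or $\theta^{-1}$. For any $\zeta,\xi\in\Sigma$ with $\zeta\xi=d_k/d_j$, taking $\eta=d_j\zeta$ in~\eqref{eq:limit} yields
\[
L_{jk}=L'_{jk}\,c(\zeta)c(\xi).
\]
At least one such pair exists, so $L'_{jk}\ne0$, and $c(\zeta)c(\xi)=L_{jk}/L'_{jk}$ is the same for all of them. By~\eqref{eq:galois}, this constancy for the factorizations of $\theta^{-1}$ is equivalent to constancy for those of $\theta$. Since $\theta$ was arbitrary, $c$ is coherent.
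\end{proof}

\begin{remark}\label{rmk:test}
Whether a primitive word $w$ is collapsing can be decided by computing a greatest common divisor. Write $w(B)=(w_{jk})$. Then $w$ is collapsing exactly when $w_{12}$, $w_{21}$ and $w_{11}-w_{22}$ have a common irreducible factor other than the $\det B_x$. The square of such a factor divides the discriminant $(w_{11}-w_{22})^2+4w_{12}w_{21}$.
\end{remark}

We finish with a word for which the conclusion of Lemma~\ref{lem:jordan} fails.

\begin{example}\label{ex:collapse}
Let $X=\{a,b\}$ and $w=a(ab)^2bab$, a primitive word of length~$8$. On the hypersurface $\tr B_aB_b=0$, the matrix $(B_aB_b)^2$ is scalar by the Cayley--Hamilton theorem. Deleting the factor $(ab)^2$ from $w$ leaves $(ab)^2$, so $w(B)$ is scalar on this hypersurface and $w$ is collapsing.

Let $\zeta$ be a primitive eighth root of unity and put $\theta=\zeta^2$. The letter $b$ occupies the positions $3,5,6,8$, so the $b$-coordinate of $\hat w(\zeta)$ is $1-\zeta-\zeta^2+\zeta^3\ne0$. Hence $\theta$ is a product of two elements of $\Sigma(w)$. The hypersurface passes through $B^\theta$, and by Remark~\ref{rmk:test} the discriminant of $w(B)$ is divisible by $(\tr B_aB_b)^2$. Along $B_a=B_b=\diag(1,t)$ these two polynomials are $(1-t^8)^2$ and $(1+t^2)^2$, so their quotient does not vanish at $B^\theta$. Thus near $B^\theta$ the matrix $w(B)$ is scalar whenever it has a double eigenvalue. This is a limitation of the proof of Theorem~\ref{thmx:three}; it does not produce a non-conjugate $\SL_3$-equivalent pair.
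\end{example}

\begin{thebibliography}{99}

\bibitem{And} J.~W. Anderson, Variations on a theme of Horowitz, in \emph{Kleinian groups and hyperbolic 3-manifolds (Warwick, 2001)}, London Math. Soc. Lecture Note Ser. 299, Cambridge Univ. Press, 2003, 307--341.

\bibitem{BL} J.~Bochi and P.~Laskawiec, Spectrum maximizing products are not generically unique, \emph{SIAM J. Matrix Anal. Appl.} 45 (2024).

\bibitem{DK} D.~Das and A.~Kabiraj, Non-injectivity of the trace map for character varieties, arXiv:2605.18649.

\bibitem{GM} F.~A. Gr\"unbaum and C.~C. Moore, The use of higher-order invariants in the determination of generalized Patterson cyclotomic sets, \emph{Acta Cryst. A} 51 (1995).

\bibitem{Hor} R.~D. Horowitz, Characters of free groups represented in the two-dimensional special linear group, \emph{Comm. Pure Appl. Math.} 25 (1972).

\bibitem{Kap} I.~Kapovich, On quantitative aspects of trace polynomials, arXiv:2605.25265.

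\bibitem{LLM} S.~Lawton, L.~Louder and D.~B. McReynolds, Decision problems, complexity, traces, and representations, \emph{Groups Geom. Dyn.} 11 (2017).

\bibitem{Mae} M.~Maesumi, Optimal norms and the computation of joint spectral radius of matrices, \emph{Linear Algebra Appl.} 428 (2008).

\bibitem{Peb04} L.~Pebody, The reconstructibility of finite abelian groups, \emph{Combin. Probab. Comput.} 13 (2004).

\bibitem{Peb07} L.~Pebody, Reconstructing odd necklaces, \emph{Combin. Probab. Comput.} 16 (2007).

\bibitem{RS} A.~J. Radcliffe and A.~D. Scott, Reconstructing subsets of $\Z_n$, \emph{J. Combin. Theory Ser. A} 83 (1998).

\end{thebibliography}

\end{document}
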